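# Entanglement degree of the Jaynes-Cummings model at long times and its first decrease along the revivals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a mixed two-level atom interacting with a coherent field of mean photon number $N$. We derive closed formulas for the quantum mutual entropy, the entanglement of formation and the entanglement cost, with errors that vanish uniformly over all times polynomial in $N$. They show that even a maximally mixed atom becomes maximally entangled with the field, on the time scale $N/g$. We then settle the conjecture of Furuichi and Ohya that the mutual entropy increases from each revival time to the next. It is false for every $N>0$. For a mixed atom and large $N$, however, its first failure occurs at a revival index of order exactly $\sqrt N$.

PACS numbers: 03.67.Mn, 42.50.Pq, 89.70.-a

Several entropic quantities measure the entanglement of a mixed state $\sigma$. The entanglement of formation $E_F$ is the least average reduced entropy over pure-state decompositions of $\sigma$ [1]. Its regularization is the entanglement cost $E_C$ [2]. The relative entropy of entanglement $E_R$ is the minimum of $S(\sigma|\sigma')=\mathrm{tr}\,\sigma(\log\sigma-\log\sigma')$ over separable $\sigma'$, and it bounds the distillable entanglement $E_D$ from above [3]. All of these require an optimization. Furuichi and Ohya [4] therefore analyzed the Jaynes-Cummings model [5] through the degree of entanglement due to mutual entropy (DEM),
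$$I=S(\rho_1)+S(\rho_2)-S(\sigma),$$
where $\rho_1,\rho_2$ are the marginals of $\sigma$. This quantity includes classical correlations as well. They conjectured that it is nondecreasing along the revival times.

Much is known about this model for a pure atom. The heights of the revivals were found in [6] and were treated by Poisson summation in [7]. Phoenix and Knight computed the entropy [8], and Gea-Banacloche found the two branches into which a strong field splits [9]. Zhang and Song found the Gaussian envelope of the atomic purity [10]. Persistent maximal entanglement has recently been obtained from an excited atom and suitable non-coherent fields [11]. For a mixed atom and a coherent field, the DEM and the negativity have been evaluated numerically [12,13]. The measures $E_F$ and $E_C$ are known for certain Tavis-Cummings states with a Fock field [14].

In this letter we use the branches of [9] and the summation method of [7]. The new results are uniform formulas for $I$, $E_F$ and $E_C$ for a mixed atom (Theorem 1) and the resolution of the conjecture (Theorem 2). The closed expression for the DEM in [4] rests on a $2\times2$ reduction of the state, and for a mixed atom it does not vanish at $t=0$. We therefore start from the exact state.

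The resonant Hamiltonian is
$$H=\hbar\omega_0\left(a^*a+\tfrac12\sigma_z\right)+\hbar g\,(a\otimes\sigma^++a^*\otimes\sigma^-).$$
The atom starts in $\rho=\lambda_0|1\rangle\langle1|+\lambda_1|2\rangle\langle2|$, where $|2\rangle$ is the excited state. The field starts in the coherent state $|\theta\rangle$. The first term of $H$ commutes with the second and generates local unitaries that fix $\rho$. We may thus drop it and take $\theta>0$. Set $\hbar=g=1$ and
$$N=\theta^2,\qquad z=\lambda_1-\lambda_0,\qquad \varphi_n=t\sqrt n,\qquad T_k=2\pi k\sqrt N .$$
The $T_k$ are the revival times. We write $\mathbb E$ for the average with weights $p_n=e^{-N}N^n/n!$, and $e(x)=e^{2\pi ix}$. The entropy of a qubit with Bloch length $|u|$ is denoted by $h(u)$, so that $h(0)=\log2$ and $h'(u)=-\operatorname{artanh}u$.

Identify a function $f(n)$ with the field vector $\sum_n\sqrt{p_n}f(n)|n\rangle$, and put $A=\sqrt{n/N}$ and $B=\sqrt{N/(n+1)}$. The evolution is
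$$U_t|2,\theta\rangle=|2\rangle f_{1c}-i|1\rangle f_{1s},\qquad U_t|1,\theta\rangle=|1\rangle f_{0c}-i|2\rangle f_{0s},$$
$$f_{1c}=\cos\varphi_{n+1},\quad f_{1s}=A\sin\varphi_n,\quad f_{0c}=\cos\varphi_n,\quad f_{0s}=B\sin\varphi_{n+1}. \tag{1}$$
The field state $\rho^F$ has the same nonzero spectrum as the $4\times4$ matrix
$$M_{i\alpha,i'\alpha'}=\sqrt{\lambda_i\lambda_{i'}}\;\mathbb E[f_{i\alpha}f_{i'\alpha'}],\qquad \alpha,\alpha'\in\{c,s\}.$$
The total entropy is conserved, so the exact DEM is
$$I(t)=S(\rho^A)+S(M)-h(z). \tag{2}$$
The atomic state $\rho^A$ has Bloch length $|\lambda_1\mathbf b_1-\lambda_0\mathbf b_0|$, where
$$\mathbf b_i=\left(\mathbb E[f_{ic}^2-f_{is}^2],\ 2\,\mathbb E[f_{ic}f_{is}]\right). \tag{3}$$

Two sums control the time development:
$$\beta=\beta_1+i\beta_2=\mathbb E\,e^{i(\varphi_{n+1}-\varphi_n)},\qquad \gamma=\gamma_1+i\gamma_2=\mathbb E\,e^{2i\varphi_n}.$$
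Let $S(\mu)$ be the Shannon entropy of the four numbers
$$\mu_{\eta,\pm}=\tfrac14\Big[1+\eta z\beta_2\pm\sqrt{(z+\eta\beta_2)^2+(1-z^2)\beta_1^2}\,\Big],\qquad\eta=\pm1 .$$

**Theorem 1.** *For each $\nu>0$ there is $\delta>0$ such that, as $N\to\infty$, uniformly in $0\le\lambda_0\le1$ and $0\le t\le N^\nu$,*
$$I=S(\mu)+h(\beta_2)+h(|\gamma|)+h(z|\gamma|)-h(z)-2\log2+O(N^{-\delta}), \tag{4}$$
$$E_F,\ E_C=h\Big(\sqrt{|\beta|^2-z^2\beta_1^2(1-|\gamma|^2)}\Big)+O(N^{-\delta}). \tag{5}$$
*Moreover, $\gamma=O(N^{-\delta})$ for $N^{3/4}\le t\le N^\nu$, and for $t\le N^{5/4}$,*
$$\beta=\exp\Big(\frac{it}{2\sqrt N}-\frac{t^2}{32N^2}\Big)+O(N^{-1/4}). \tag{6}$$

*Proof.* We allow $\delta$ to decrease from line to line. Let $|\eta\rangle=(|2\rangle-\eta|1\rangle)/\sqrt2$ and $w_{\eta,j}=e^{i\eta\varphi_{n+j}}$, for $\eta=\pm1$ and $j=0,1$. Since $\mathbb E(B-1)^2\le\mathbb E(A-1)^2\le1/N$, equation (1) gives, for all $t$,
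$$U_t|\eta,\theta\rangle=\tfrac1{\sqrt2}\big(|2\rangle w_{\eta,1}-\eta|1\rangle w_{\eta,0}\big)+O(N^{-1/2}). \tag{7}$$
The overlap within a branch is $\beta$ or $\bar\beta$. The overlaps between the branches are $\mathbb E\,e^{i(\varphi_{n+j}+\varphi_{n+j'})}$. We claim that at each time, up to $O(N^{-\delta})$, one of two cases holds.

- **(I)** All overlaps between the branches vanish, and in particular $\gamma=0$.
- **(II)** $\beta=\pm1$ and $U_t|\eta,\theta\rangle=a_\eta\otimes w_{\eta,0}$, with $a_+,a_-$ orthonormal.

Let $t\le N^{3/4}$ and $\tau=t/(2\sqrt N)$. The root mean square of $\varphi_{n+1}-\varphi_n-\tau$ is $O(t/N)$. Hence $w_{\eta,1}=e^{i\eta\tau}w_{\eta,0}+O(N^{-1/4})$. Shifting $n$ gives
$$\mathbb E\,e^{2i\varphi_{n+1}}=\mathbb E[A^2e^{2i\varphi_n}]=\gamma+O(N^{-1/2}). \tag{8}$$
The left side is also $e^{2i\tau}\gamma+O(N^{-1/4})$, so $\gamma\sin\tau=O(N^{-1/4})$. If $|\gamma|\le N^{-1/8}$, we have (I). Otherwise $\sin\tau=O(N^{-1/8})$, and we have (II).

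For $t\ge N^{3/4}$ we use van der Corput's test [15]. Let $q\ge2$ and $Q=2^{q-1}$. If $f$ is real and $|f^{(q)}|\asymp\Lambda$ on an interval of length $L\ge1$, then over that interval
$$\sum e(f(n))=O\big(L\Lambda^{1/(2Q-2)}+L^{1-2/Q}\Lambda^{-1/(2Q-2)}\big). \tag{9}$$
On $|n-N|\le\sqrt N\log N$, the phase $\varphi_{n+j}+\varphi_{n+j'}$ has $\Lambda=tN^{1/2-q}$. Take $q=2$ if $t\le N^{5/4}$. Otherwise take $q\ge3$ with $N^{q-7/4}\le t\le N^{q-3/4}$. Then (9) is $O(N^{1/2-\delta})$ on every subinterval. The weights $p_n$ are unimodal and $O(N^{-1/2})$, and their mass outside the range is $O(1/N)$. Partial summation gives (I).

If two Gram matrices differ by $O(N^{-\delta})$, their square roots differ by $O(N^{-\delta/2})$. After isometries on the field, the true state is therefore within $O(N^{-\delta})$ of a state on $\mathbb C^2\otimes\mathbb C^4$ for which (I) or (II) holds exactly. In fixed dimension, $S$, $E_F$, $E_C$ and $E_R$ are Hölder continuous in trace norm [16]. The expressions in (4) and (5) are Hölder continuous in $\beta$ and $\gamma$. It thus suffices to treat the two exact cases.

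In case (I), branch $\eta$ has atomic Bloch vector $(-\eta\beta_1,\beta_2,0)$. Purify $\rho$ by a reference qubit. Since the branches are orthogonal, the state of the atom and the reference is
$$\tfrac14\Big[(1+\beta_2\sigma_y)\otimes(1+z\sigma_z)+\beta_1\sqrt{1-z^2}\,\sigma_x\otimes\sigma_x\Big]. \tag{10}$$
It commutes with $\sigma_y\otimes\sigma_z$, and its two blocks have the eigenvalues $\mu_{\eta,\pm}$. Thus $S(\rho^F)=S(\mu)$ and $S(\rho^A)=h(\beta_2)$.

In case (II), $\langle+|\rho|-\rangle=z/2$ gives $S(\rho^A)=h(z|\gamma|)$ and $S(\rho^F)=h(|\gamma|)$, while $S(\mu)=\log2$. Both cases yield (4).

Pure-state decompositions of the evolved state correspond to those of $\rho$. Consider a pure initial atom with weights $(1\pm x)/2$ on $|\pm\rangle$. Its final entanglement is $h(\sqrt{p+p'x^2})$, where
$$(p,p')=(\beta_2^2,\ \beta_1^2)\ \text{ in (I)},\qquad (p,p')=(|\gamma|^2,\ 1-|\gamma|^2)\ \text{ in (II)}.$$
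Let $\mathbf v$ consist of the other two Bloch components, so that $|\mathbf v|^2=1-x^2$. The entanglement equals $\mathcal E(C)$, with
$$\mathcal E(C)=h(\sqrt{1-C^2}),\qquad C=\sqrt{1-p-p'+p'|\mathbf v|^2}.$$
The function $\mathcal E$ is increasing and convex [17], and $C$ is convex in $\mathbf v$. For $\rho$ we have $x=0$ and $|\mathbf v|=|z|$. Jensen's inequality therefore gives
$$E_F\ge h\big(\sqrt{p+p'(1-z^2)}\big).$$
The two pure states with the same $\mathbf v$ as $\rho$ and $x=\pm\sqrt{1-z^2}$ attain this bound. This proves (5) for $E_F$.

Vidal, Dür and Cirac proved that $E_C=E_F$ whenever tracing out one party is an entanglement-breaking channel on a subspace supporting the state [18]. Tracing out the field in (I), or the atom in (II), measures $\eta$ and prepares a state depending on it. Such a channel is entanglement breaking, so (5) holds for $E_C$.

Finally, put $X=(n-N)/\sqrt N$. Then $\varphi_{n+1}-\varphi_n=\tau-tX/(4N)$, up to an error of mean modulus $O(tN^{-3/2})$. The characteristic function of the Poisson distribution gives (6). ∎

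For a maximally mixed atom and $t\le N^{5/4}$, Theorem 1 gives
$$E_C=h\big(e^{-t^2/32N^2}\big)+o(1).$$
Its entanglement is thus negligible for $t\ll N$, although its DEM reaches $\log 2$ in the first collapse.

For $N\ll t\le N^{5/4}$, we find $I\to2\log2$ for every $\lambda_0$. The hashing inequality $E_D\ge S(\rho^F)-S(\sigma)$ [19] implies $E_D\ge I-\log2$. Hence one full ebit becomes distillable, however mixed the atom was.

The measure $E_R$ can also be evaluated whenever $\gamma\to0$ and $\beta_2\to0$. In the limit, (10) commutes with $\sigma_x\otimes1$, so the two atomic eigenstates of $\sigma_x$ are accompanied by field states with orthogonal supports. Dephasing the atom in this basis gives a separable state $\sigma'$ with
$$S(\sigma|\sigma')=S(\sigma')-S(\sigma)=S(\rho^F)-S(\sigma)=I-\log 2.$$
Continuity of $E_R$ and the hashing inequality now give
$$E_D,\ E_R=I-\log2+o(1).$$
By Theorem 1 and the Lemma below, this applies at $T_k\le N^{5/4}$ as $k\to\infty$.

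We now turn to the conjecture $I(T_k)\le I(T_{k+1})$. Theorem 1 is too coarse to decide it, because the increments can be as small as $N^{-2/3}$, up to logarithms. Put
$$\varepsilon=\frac{\pi k}{2\sqrt N},\quad r=e^{-\varepsilon^2/2},\quad R(r)=\sqrt{z^2+(1-z^2)r^2},\quad v_k=(1+\pi^2k^2)^{-1/4}.$$

**Theorem 2.** *(a) For every $N>0$ and $0\le\lambda_0\le1$, there are infinitely many $k$ with $I(T_{k+1})<I(T_k)$.*

*(b) Fix $0<\lambda_0<1$. There is $\varepsilon_0>0$ such that, for $k\ge1$ and $\varepsilon\le\varepsilon_0$,*
$$I(T_k)=h(v_k)+h(zv_k)+h(R(r))-h(z)+O\Big(\frac{\varepsilon}{k^2}+\frac{\varepsilon^2}{k}\Big). \tag{11}$$

*(c) Fix $0<\lambda_0<1$. There are $c,C>0$ such that, for all large $N$, we have $I(T_{k+1})>I(T_k)$ for every $k\le c\sqrt N$, and $I(T_{k+1})<I(T_k)$ for some $k\le C\sqrt N$.*

*Proof of (a).* Suppose $I(t)=0$ for some $t>0$. The state is then a product of rank at most two, so one of its marginals is pure. Hence $f_{ic}$ and $f_{is}$ are linearly dependent for each $i$ with $\lambda_i>0$.

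Since $\varphi_n\to\infty$ and $\varphi_{n+1}-\varphi_n\to0$, both $\varphi_n$ and $\varphi_{n+1}$ tend to $\pi/4$ modulo $2\pi$ along a subsequence. Along it, the ratios $f_{1s}/f_{1c}$ and $f_{0s}/f_{0c}$ are eventually finite and nonzero, and they tend to $\infty$ and $0$ respectively. Neither is constant, which is a contradiction. So $I(T_k)>0$ for all $k\ge1$.

By Dirichlet's simultaneous approximation theorem, there is a sequence $k\to\infty$ along which $e^{iT_k\sqrt n}\to1$ for every $n$. Along it $f_{ic}\to1$ and $f_{is}\to0$ in norm, so (2) gives $I(T_k)\to0$. A positive sequence with lower limit zero decreases infinitely often. ∎

For (b) and (c), let $t=T_k$ with $\varepsilon$ bounded and $N$ large. Note that $N^{-1/2}\asymp\varepsilon/k$. We use the variable $\xi=2(\sqrt n-\sqrt N)$.

The Poisson mass of $|\xi|>N^{1/6}/2$ is $O(e^{-cN^{1/3}})$. We may therefore insert in every average a smooth even cutoff $\chi(\xi/N^{1/6})$, where $\chi=1$ on $[-\frac12,\frac12]$ and $\chi=0$ outside $[-1,1]$. Let $\mathsf g(\xi)$ be the standard normal density times this cutoff. The letter $P$ denotes any function of $\xi$ which, with its first two derivatives, is bounded on $|\xi|\le N^{1/6}$ by a polynomial in $|\xi|$, uniformly in $N$ and $k$.

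**Lemma.** *Put $\xi_m=2\sqrt N(k-m)/m$. Then $\mathbb EP=\int\mathsf gP\,d\xi+O(N^{-1/2})$, and*
$$\mathbb E[Pe^{2i\varphi_n}]=\sum_{k/2\le m\le2k}e(k^2N/m)\,J_m(P)+O((kN)^{-1/2}), \tag{12}$$
$$J_m(P):=\int\mathsf gP\,e^{-i\pi m(\xi-\xi_m)^2/2}d\xi=O\big(k^{-1/2}(1+|\xi_m|)^{-2}\big). \tag{13}$$

*Proof.* On $|\xi-\xi_m|\le1$, use van der Corput's lemma [20]. It bounds an integral with amplitude $\psi$ and phase $\Phi$ by $O(\Lambda^{-1/2})(\sup|\psi|+\int|\psi'|)$ when $|\Phi''|\ge\Lambda$. Away from $\xi_m$, after a smooth partition of unity, integrate by parts twice. The rapid decay of $\mathsf gP$ gives (13). Since $|\xi_m|\ge\sqrt N|m-k|/k$, we also have
$$\sum_{m\ne k}(1+|\xi_m|)^{-2}=O(\varepsilon^2). \tag{14}$$

Extend $p_n$ to real $n$ by the gamma function. Stirling's formula gives $p_n\chi\,dn=\mathsf g\,(1+N^{-1/2}P)\,d\xi$. In the Poisson summation formula, the $m$th term has phase $2t\sqrt n-2\pi mn$. For $m>0$ this equals
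$$2\pi k^2N/m-\pi m(\xi-\xi_m)^2/2$$
exactly. For $m\in[k/2,2k]$, the correction $N^{-1/2}P$ contributes $O((kN)^{-1/2})$ in total, by (13) and (14).

For the other $m$, the $\xi$-derivative of the phase is $2\pi(k\sqrt N-m\sqrt n)$. Its modulus is at least $c\sqrt N(k+|m|)$, and the second derivative is $-\pi m$. Two integrations by parts bound these terms by $O(1/(Nk))$ in total. This proves (12). The same argument with $k=0$ and $m\neq0$ proves the formula for $\mathbb EP$. ∎

Put $y=\pi k-(\varphi_{n+1}-\varphi_n)$. Taylor expansion gives
$$y=\varepsilon\xi+\varepsilon N^{-1/2}P,\qquad A=1+\frac{\xi}{2\sqrt N},\qquad B=1-\frac{\xi}{2\sqrt N}+\frac PN. \tag{15}$$
Multiply $f_{1c}$ and $f_{0s}$ by $(-1)^k$. This changes neither $S(M)$ nor the Bloch length given by (3). We then have $f_{i\alpha}=\mathrm{Re}(e^{i\varphi_n}H_{i\alpha})$, with
$$H_{1c}=e^{-iy},\quad H_{1s}=-iA,\quad H_{0c}=1,\quad H_{0s}=-iBe^{-iy}.$$
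Each average $\mathbb E[ff']$ splits into a slow part $\frac12\mathrm{Re}\,\mathbb E[H\bar H']$ and a fast part $\frac12\mathrm{Re}\,\mathbb E[HH'e^{2i\varphi_n}]$.

Regard $M$ as acting on (index $\alpha$) $\otimes$ (index $i$), and set
$$D(r)=\begin{pmatrix}\lambda_1&r\sqrt{\lambda_0\lambda_1}\\ r\sqrt{\lambda_0\lambda_1}&\lambda_0\end{pmatrix},\qquad S(D(r))=h(R(r)).$$
The slow parts are as follows.

- On the diagonal they are $\frac12+O(1/N)$.
- At $(1c,0c)$ and $(1s,0s)$ they are $\frac12\mathbb E\cos y+O(1/N)$, because $|AB-1|\le1/(n+1)$.
- At $(1c,1s)$ and $(0c,0s)$ they are $\frac12\mathbb E[A\sin y]$ and $-\frac12\mathbb E[B\sin y]$.
- At $(1c,0s)$ and $(0c,1s)$ they vanish.

By (15), the Lemma and parity, the two sine averages are $O(\varepsilon N^{-1/2})$. Applying the Lemma to $(1-\cos\varepsilon\xi)/\varepsilon^2$ gives $\mathbb E\cos y=r+O(\varepsilon^2N^{-1/2})$. Thus
$$M^{\rm slow}=\tfrac12\,1\otimes D(r)+O(\varepsilon N^{-1/2}). \tag{16}$$
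The partial trace of the full matrix $M$ over $\alpha$ is exactly $D(\tilde r)$, where
$$\tilde r=\mathbb E[\cos y+(AB-1)\sin\varphi_n\sin(\varphi_n-y)]=\mathbb E\cos y+O(1/N). \tag{17}$$

*Proof of (b).* Up to the negligible cutoff error, $J_k(1)=(1+i\pi k)^{-1/2}$ and $J_k(\xi)=0$. Hence (12)–(14) give
$$|\gamma|=v_k+O\big(k^{-1/2}(\varepsilon/k+\varepsilon^2)\big), \tag{18}$$
$$\mathbb E[\xi e^{2i\varphi_n}]=O(\varepsilon k^{-1/2}),\qquad \mathbb E[Pe^{2i\varphi_n}]=O(k^{-1/2}).$$
By (15), each product $HH'$ is $1$, $-i$ or $-1$ times $1+b\xi+\varepsilon^2P$, with a constant $b=O(\varepsilon)$. The fast parts are therefore $\gamma_1/2$, $\gamma_2/2$ and $-\gamma_1/2$ for $\alpha\alpha'=cc$, $cs$ and $ss$, each up to $O(\varepsilon^2k^{-1/2})$. Combining this with (16) and $1-r=O(\varepsilon^2)$, we obtain
$$M=\Gamma\otimes D(r)+Y,\qquad \Gamma=\tfrac12(1+\gamma_1\sigma_z+\gamma_2\sigma_x),\qquad Y=O(\varepsilon^2k^{-1/2}).$$

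Write $M'=\Gamma\otimes D(r)$. For small $\varepsilon_0$ we have $|\gamma|\le0.6$. Also $\det D(r)=\lambda_0\lambda_1(1-r^2)$, so $M'\ge c\varepsilon^2$. Applying $\log x\le x-1$ to ratios of eigenvalues gives
$$0\le S(M|M')\le\mathrm{tr}\,M^2M'^{-1}-1=\mathrm{tr}\,YM'^{-1}Y=O(\varepsilon^2/k).$$
Now use the identity
$$S(M)=S(M')-\mathrm{tr}\,Y\log M'-S(M|M'),$$
in which $\log M'=\log\Gamma\otimes1+1\otimes\log D(r)$.

Since $\mathrm{tr}\,Y=0$ and $\log2\Gamma=O(k^{-1/2})$, the $\Gamma$ term contributes $O(\varepsilon^2/k)$ to $\mathrm{tr}\,Y\log M'$. By (17), the $D$ term contributes
$$\mathrm{tr}\,[D(\tilde r)-D(r)]\log D(r)=O\big((N^{-1}+\varepsilon^2N^{-1/2})\log\varepsilon^{-1}\big),$$
which lies within the error in (11). So $S(M)=h(|\gamma|)+h(R(r))$ within that error.

The same entries show that $\mathbf b_i=(\gamma_1,\gamma_2)+O(\varepsilon^2k^{-1/2})$ for both $i$. Since $h'(u)=O(u)$ in this range, $S(\rho^A)=h(z|\gamma|)+O(\varepsilon^2/k)$. Substituting (18) in these two entropies and using (2) proves (11). ∎

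*Proof of (c), increase.* Since $dh/d(u^2)\le-\frac12$, we have $h(v_{k+1})-h(v_k)\ge c/k^2$. The term $h(zv_k)$ is nondecreasing in $k$. For small $\varepsilon$ we have $1-R\le\varepsilon^2$, so
$$\frac{d}{d\varepsilon}h(R(r))=(1-z^2)\,\varepsilon e^{-\varepsilon^2}\,\frac{\operatorname{artanh}R}{R}\ge c\,\varepsilon\log\frac1\varepsilon .$$
The step in $\varepsilon$ from $k$ to $k+1$ is $\varepsilon/k$. Hence (11) gives
$$I(T_{k+1})-I(T_k)\ge\frac{c-C\varepsilon}{k^2}+\frac{\varepsilon^2}{k}\Big(c\log\frac1\varepsilon-C\Big).$$
This is positive whenever $\varepsilon$ is below a constant depending only on $\lambda_0$. ∎

*Proof of (c), decrease.* We show that the increments have a Fourier coefficient larger than their mean, so they cannot all be nonnegative.

Fix a small $u>0$. Let $k$ range over the $L=\lfloor N^{3/8}\rfloor$ integers starting at $k_0=\lceil\sqrt{N/u}\,\rceil$. Below, $o(\cdot)$ refers to $N\to\infty$ at fixed $u$, uniformly in this window. In the window,
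$$N/k^2=u+o(1),\qquad \varepsilon^2=\frac{\pi^2}{4u}+o(1),\qquad r=r_u+o(1),\qquad r_u:=e^{-\pi^2/8u}.$$
The constants in error terms containing $r_u$ will depend only on $\lambda_0$.

Put $\gamma'=\gamma_1'+i\gamma_2'=\mathbb E\,e^{2i\varphi_n-iy}$. By (8) and (15), twice the fast parts are, up to $O(N^{-1/2})$,
$$\begin{pmatrix}\gamma_1&\gamma_2'\\ \gamma_2'&-\gamma_1\end{pmatrix}\ \text{ for }i=i',\qquad \begin{pmatrix}\gamma_1'&\gamma_2\\ \gamma_2&-\gamma_1'\end{pmatrix}\ \text{ for }i\ne i'.$$
By the Lemma, these entries are $O(N^{-1/4})$.

Expand $S(M)$ around $M_0=\frac12\,1\otimes D(\tilde r)$, which is uniformly positive definite. The linear term vanishes, because $M-M_0$ has zero partial trace over $\alpha$. In an eigenbasis of $M_0$, with eigenvalues $m_j$, the quadratic term is
$$-\frac12\sum_{j,l}|(M-M_0)_{jl}|^2\,\frac{\log m_j-\log m_l}{m_j-m_l},$$
where the quotient is read as $1/m_j$ if $m_j=m_l$. The remainder is $O(N^{-3/4})$.

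We evaluate this quadratic form at $\tilde r=0$, at the cost of a relative error $O(r_u)$. By (3), we also have
$$S(\rho^A)=\log2-\tfrac12z^2(\gamma_1^2+\gamma_2'^2)+o(1/k).$$
Therefore
$$I(T_k)=2\log2-h(z)+h(R(\tilde r))-\tfrac12Q_k+O\big(r_u(|\gamma|^2+|\gamma'|^2)\big)+o(1/k), \tag{19}$$
where
$$Q_k=(1+z^2)(\gamma_1^2+\gamma_2'^2)+\kappa(\gamma_1'^2+\gamma_2^2),\qquad\kappa=\frac{2\lambda_0\lambda_1\log(\lambda_1/\lambda_0)}{\lambda_1-\lambda_0}>0,$$
with $\kappa=1$ at $z=0$.

Now apply (12) with $P=1$ for $\gamma$ and with $P=e^{-i\varepsilon\xi}$ for $\gamma'$. For $m=k+j$ with $j$ fixed,
$$\xi_m\to-2j\sqrt u,\qquad \frac{k^2N}{m}=kN-jN+\frac{j^2N}{k}-j^3u+o(1).$$
Evaluating the Gaussian integrals shows that $\sqrt{i\pi k_0}\,J_m$ tends to $e^{-2uj^2}$ and $(-1)^je^{-2uj^2}$ in the two cases. The bound (13) controls the tails in $j$. Pairing $j$ with $-j$, we get
$$\gamma,\ \gamma'=(i\pi k_0)^{-1/2}e(kN)\,[\Theta_{\rm e}\pm\Theta_{\rm o}+o(1)].$$
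Here $\Theta_{\rm e}$ and $\Theta_{\rm o}$ are the sums of $c_j\,e(j^2N/k)$ over even and odd $j\ge0$, with
$$c_0=1,\qquad c_j=2e^{-2uj^2}\cos2\pi(jN+j^3u)\quad(j\ge1).$$
It follows that $k_0(|\gamma|^2+|\gamma'|^2)\le C/u+o(1)$, with $C$ absolute, and that
$$\pi k_0Q_k=(1+z^2+\kappa)\big(|\Theta_{\rm e}|^2+|\Theta_{\rm o}|^2\big)+2(1+z^2-\kappa)\,\mathrm{Im}\big[e(2kN)\Theta_{\rm e}\Theta_{\rm o}\big]+o(1). \tag{20}$$

The main term of (20) is an absolutely convergent series in $e(dN/k+bkN)$, with $d\in\mathbb Z$ and $b\in\{0,\pm2\}$. Terms with $b\ne0$ have odd $d$. Terms with $b=0$ have $d=j^2-j'^2$ with $j\equiv j'\pmod2$. So $d=4$ occurs only for $(j,j')=(2,0)$, and its coefficient is $(1+z^2+\kappa)c_2$.

For fixed $d\ne0$, apply (9) with $q=2$ and $\Lambda=N^{-1/2}$. It shows that the window mean of $e(dN/k+xk)$ is $o(1)$, uniformly in real $x$. Since $N/(k+1)=N/k-u+o(1)$, we conclude that
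$$\operatorname{mean}\big[k_0(Q_{k+1}-Q_k)\,e(-4N/k)\big]=\frac{1+z^2+\kappa}{\pi}\,c_2\,\big(e(-4u)-1\big)+o(1). \tag{21}$$

It remains to control the term $h(R(\tilde r))$ in (19). The function $y$ is proportional to $k$. Treating $k$ as real, the Lemma gives
$$k\,\frac{d}{dk}\mathbb E\cos y=-\mathbb E[y\sin y]=-\varepsilon^2r+o(1).$$
By (17), $k_0$ times the increment of $h(R(\tilde r))$ is therefore $O(r_u/u)+o(1)$. Thus
$$\Delta_k:=k_0[I(T_{k+1})-I(T_k)]=-\tfrac12k_0(Q_{k+1}-Q_k)+O(r_u/u)+o(1).$$
The $Q$ terms telescope, so the mean of $\Delta_k$ is $O(r_u/u)+o(1)$.

Suppose all $\Delta_k\ge0$. Then $|\operatorname{mean}[\Delta_ke(-4N/k)]|\le\operatorname{mean}\Delta_k$, and (21) forces
$$e^{-8u}\,|\cos2\pi(2N+8u)|\,\sin4\pi u\le C\,r_u/u+o(1), \tag{22}$$
with $C$ depending only on $\lambda_0$.

For small $u_0$ and any $N$, one of the two values $u=u_0,\,2u_0$ makes the cosine at least $\sin8\pi u_0$ in modulus. For that value, the left side of (22) is at least $cu_0^2$. The right side is at most $Cu_0^{-1}e^{-\pi^2/16u_0}+o(1)$. Fixing $u_0$ small enough gives a contradiction for all large $N$. Hence $I(T_{k+1})<I(T_k)$ for some $k\le\sqrt{N/u_0}+N^{3/8}+1$. ∎

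The scale $\sqrt N$ has a simple meaning. The $k$th revival has a width of order $k$, while the spacing between revivals is of order $\sqrt N$. For a mixed atom, the conjectured inequality holds while the revivals remain separated, and interference between neighboring revivals then breaks it. We have not optimized the constants in Theorem 2(c). For a pure initial atom, Theorem 2(a) disproves the conjecture, but the order of its first failure is not determined here.

---

[1] C. H. Bennett, D. P. DiVincenzo, J. A. Smolin and W. K. Wootters, Phys. Rev. A **54**, 3824 (1996).

[2] P. M. Hayden, M. Horodecki and B. M. Terhal, J. Phys. A **34**, 6891 (2001).

[3] V. Vedral and M. B. Plenio, Phys. Rev. A **57**, 1619 (1998); E. M. Rains, Phys. Rev. A **60**, 179 (1999).

[4] S. Furuichi and M. Ohya, arXiv:quant-ph/9903004.

[5] E. T. Jaynes and F. W. Cummings, Proc. IEEE **51**, 89 (1963).

[6] J. H. Eberly, N. B. Narozhny and J. J. Sanchez-Mondragon, Phys. Rev. Lett. **44**, 1323 (1980).

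[7] M. Fleischhauer and W. P. Schleich, Phys. Rev. A **47**, 4258 (1993).

[8] S. J. D. Phoenix and P. L. Knight, Ann. Phys. **186**, 381 (1988); Phys. Rev. A **44**, 6023 (1991).

[9] J. Gea-Banacloche, Phys. Rev. Lett. **65**, 3385 (1990); Phys. Rev. A **44**, 5913 (1991).

[10] G. Zhang and Z. Song, arXiv:1106.1504.

[11] S. P. Karri, M. S. Gudipati and N. Meher, arXiv:2611.22211.

[12] S. Furuichi and S. Nakamura, J. Phys. A **35**, 5445 (2002).

[13] S. J. Akhtarshenas and M. Farsi, arXiv:quant-ph/0702101.

[14] F. Lastra, C. E. López, L. Roa and J. C. Retamal, arXiv:1105.6321; L.-J. Zhao and L. Chen, arXiv:1901.04389.

[15] E. C. Titchmarsh, *The Theory of the Riemann Zeta-Function*, 2nd ed. (Oxford, 1986), Theorems 5.9 and 5.13.

[16] A. Winter, Commun. Math. Phys. **347**, 291 (2016).

[17] W. K. Wootters, Phys. Rev. Lett. **80**, 2245 (1998).

[18] G. Vidal, W. Dür and J. I. Cirac, Phys. Rev. Lett. **89**, 027901 (2002).

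[19] I. Devetak and A. Winter, Proc. R. Soc. A **461**, 207 (2005).

[20] E. M. Stein, *Harmonic Analysis* (Princeton, 1993), Chap. VIII, §1.
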